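\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmI}{Theorem I}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rems}[lem]{Remarks}

\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ti}{\widetilde}

\subjclass[2020]{Primary 20F65, 20F67; Secondary 57M07}
\title[Pullbacks of relatively hyperbolic actions]
{A direct proof of the pullback theorem for relatively hyperbolic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete group $G$ act relatively hyperbolically on compacta $X$
and $Y$. Gerasimov and Potyagailo proved that these actions are quotients
of a single convergence action exactly when the maximal parabolic
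subgroups of the first act cocompactly on the distinct pairs of their
limit sets in $Y$. We give a short proof which starts from the
definitions and needs no countability or metrisability assumption.

The proof passes through a symmetric condition: $G$ is generated by a
finite set and finitely many subgroups that are parabolic for both
actions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the comparison of two convergence actions of one
discrete group $G$.

An action of $G$ by homeomorphisms of a compactum (a non-empty compact
Hausdorff space) $X$ is \emph{$3$-discontinuous} if it is properly
discontinuous on distinct triples. It is \emph{$2$-cocompact} if some
compact subset of the space $\Theta^2X$ of distinct pairs meets every
orbit in $\Theta^2X$; this is automatic when $|X|\le 1$. We write
$\La_XH$ for the limit set of a subgroup $H$. A \emph{$32$-action} is a
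$3$-discontinuous and $2$-cocompact action with $X=\La_XG$ and
$|X|\ge3$.\footnote{The other non-parabolic case is that of a two-ended
group acting on its two ends. For such a group both spaces in Theorem~I
are the space of ends, there are no parabolic points, and there is
nothing to prove.} These are the boundary actions of relatively
hyperbolic groups.

A subgroup is \emph{parabolic} if its limit set is one point. A point is
\emph{parabolic} if it is the limit set of its stabilizer, and the
stabilizers of such points form the \emph{peripheral structure} of the
action. A subgroup $H$ is \emph{dynamically quasiconvex} on $X$ if, for
each compact $K\subset\Theta^2X$, only finitely many cosets $gH$ satisfy
$(g\La_XH)^2\cap K\ne\emptyset$ \cite{Bo}.

A \emph{pullback} of actions on $X$ and $Y$ is a $3$-discontinuous action
on a compactum $Z$ together with equivariant continuous maps
$X\leftarrow Z\to Y$.

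\smallskip
\noindent$\mathsf Q$: \textsl{Which pairs of $32$-actions have a pullback?}
\smallskip

If $G$ is finitely generated then all pairs do, by V.~Gerasimov's Floyd
map theorem \cite{Ge2}. V.~Gerasimov and L.~Potyagailo \cite{GePo2} showed
that this fails for the free group of countable rank, and they answered
the question in general. The following statement is their main theorem,
with one more equivalent condition, namely 4).

\begin{thmI}
Let $G$ have $32$-actions on $X$ and $Y$, with peripheral structures $\cP$
and $\cQ$. The following are equivalent.
\begin{itemize}
\item[1)] The two actions have a pullback.
\item[2)] Every $P\in\cP$ is dynamically quasiconvex on $Y$.
\item[3)] Every $P\in\cP$ acts $2$-cocompactly on $\La_YP$.
\item[4)] $G$ is generated by a finite set and finitely many subgroups,
each of which is parabolic both on $X$ and on $Y$.
\end{itemize}
Since {\rm 1)} is symmetric, one may replace $(\cP,Y)$ by $(\cQ,X)$ in
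{\rm 2)} and {\rm 3)}. When the conditions hold, the pullback can be
chosen to be a $32$-action with peripheral structure
\[
\cR=\{P\cap Q:\ P\in\cP,\ Q\in\cQ,\ |P\cap Q|=\infty\}.
\]
\end{thmI}

The proof in \cite{GePo2} develops a geodesic flow on a fine graph, uses
it to characterize dynamical quasiconvexity, and builds a new graph by
substituting graphs for parabolic vertices. It relies on the geometric
finiteness of $32$-actions \cite{Ge1}, on the existence of a connected
fine graph \cite{GePo1}, and on the theory of dividers and visibility
\cite{Ge2}. We quote none of these results. Our only imports are the two
basic facts on convergence actions stated in Section~\ref{nets}. The
argument has two ingredients.

In Section~\ref{secexp} we show that a group with a $2$-cocompact
convergence action is generated by a finite set and finitely many
parabolic subgroups. The proof consists in expanding at a point for as
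long as this is possible. Applied first to $G$ and then to the groups
$P\in\cP$, the result gives $3)\Rightarrow4)$.

In Section~\ref{seccrit} we prove a criterion for a compactification of
$G$ to have the convergence property. Giving the generators increasing
lengths lets us work in an ordinary Cayley graph with finite balls. The
criterion gives $4)\Rightarrow1)$.

Theorem~I is proved in Section~\ref{secpull}, and Section~\ref{seccor}
collects some consequences.

Several of the ideas are borrowed. The conclusions of
Section~\ref{secexp} are known from \cite{Ge1,GePo1}; what we contribute
there is the proof. Covering a limit set by expanded neighborhoods goes
back to D.~Sullivan \cite{Su}. Lemma~\ref{local} is close to the lemmas
that T.~Weisman \cite{We} and Mann--Manning--Weisman \cite{MMW} use to
code boundary points of groups already known to be relatively hyperbolic.
Section~\ref{seccrit} condenses the method of \cite{Ge2}, which joins
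Frink's chain argument \cite{Fr} to Karlsson's estimate \cite{Ka}. Proper
metrics on countable relatively hyperbolic groups are used in \cite{Hr}.
The candidate for $Z$, the boundary of the diagonal copy of $G$, is the
one considered in \cite{Ge1,MOY1,GePo2}.

\section{Preliminaries}

\subsection{Collapsing nets}\label{nets}
A net $(g_i)$ in $G$ is \emph{wandering} if it eventually leaves every
finite set. Let $G$ act on a compactum $X$ with $|X|\ge3$. A wandering net
\emph{collapses}, with \emph{attractor} $a$ and \emph{repeller} $r$, if
$g_ix\to a$ uniformly on compact subsets of $X\setminus\{r\}$. Then
$(g_i^{-1})$ collapses with attractor $r$ and repeller $a$. We use the
following standard facts \cite[\S\S1--2]{Bo}.

\begin{itemize}
\item[(F1)] The action is $3$-discontinuous if and only if every wandering
net has a collapsing subnet.
\item[(F2)] For such an action, $\La_XH$ is the set of attractors of the
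collapsing nets in $H$. If $\La_XG=X$, then $X$ has no proper non-empty
closed invariant subset.
\end{itemize}

\subsection{Compactifications}
A \emph{compactification} of $G$ is a compactum $W$ that contains $G$ as a
dense set of isolated points and to which the left translations extend as
homeomorphisms. Put $\partial W=W\setminus G$. We call $W$ a
\emph{convergence compactification} if for all nets $g_i\in G$, $x_i\in W$
\begin{equation}\tag{C}
g_i\to a\in\partial W,\quad g_i^{-1}\to r,\quad x_i\to x\ne r
\quad\Longrightarrow\quad g_ix_i\to a .
\end{equation}
Equivalently, the first two conditions imply that $g_i$ tends to $a$
uniformly on compact subsets of $W\setminus\{r\}$.

The next lemma is the \emph{attractor sum} of
\cite[Proposition 8.3.1]{Ge2}, in the easy case that we need.

\begin{lem}\label{sum}
Let $G$ act $3$-discontinuously on $X=\La_XG$, where $|X|\ge3$. Then
$\ti X=G\sqcup X$ can be made into a convergence compactification with
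boundary $X$, in which every collapsing net converges to its attractor.
\end{lem}

\begin{proof}
Fix distinct $o_1,o_2,o_3\in X$. Extend each continuous
$\varphi:X\to\mathbb R$ to $\ti X$ by letting $\varphi(g)$ be the median of
the three numbers $\varphi(go_j)$. These extensions and the indicator
functions of the elements of $G$ define a Hausdorff topology on $\ti X$,
which induces the given one on $X$.

If two of the three nets $(g_io_j)$ tend to $a$, then $(g_i)$ is wandering
and $g_i\to a$. In particular a collapsing net converges to its attractor,
and so $G$ is dense. By (F1), every net in $\ti X$ has a subnet that lies
in $X$, is constant, or collapses. Hence $\ti X$ is compact and the
translations are continuous.

It suffices to check (C) along a subnet. So let $(g_i)$ collapse; its
attractor is $a$ and its repeller is $r$. If the $x_i$ lie in $X$, we are
done. Otherwise we may assume that $(x_i)$ is a constant or a collapsing
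net in $G$, and that the nets $(x_io_j)$ converge. Two of them have limits
other than $r$. For these $g_ix_io_j\to a$, whence $g_ix_i\to a$.
\end{proof}

Let $W$ be a convergence compactification of $G$. The closure
$\overline H$ of a subgroup $H$ is a convergence compactification of $H$.
We call its boundary $\La H$ the limit set of $H$; for $W=\ti X$ this is
$\La_XH$. Parabolic subgroups and points are defined as in the
Introduction.

A point $x\in W$ is \emph{conical} if there is a net with
$g_i\to a\in\partial W$ and $g_ix\to c\ne a$. Then (C) forces
$g_i^{-1}\to x$, so no element of $G$ is conical. A non-conical point $x$
is one for which
\begin{equation}\tag{N}
g_i\to a\in\partial W\quad\Longrightarrow\quad g_ix\to a .
\end{equation}
Applying (N) to elements of $G$, we see that the set of non-conical points
is invariant and that $\La(gHg^{-1})=g\La H$.

The following lemma is due to P.~Tukia \cite[Theorem 3A]{Tu}. We include a
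proof because $W$ need not be metrisable.

\begin{lem}\label{parab}
The limit point of a parabolic subgroup is non-conical. A non-conical
point with infinite stabilizer is parabolic.
\end{lem}

\begin{proof}
The second statement is immediate from (N). For the first, let
$\La R=\{q\}$ and suppose that $g_i\to a\in\partial W$ and
$g_iq\to c\ne a$. For $h\in R$, the element $g_ihg_i^{-1}$ fixes $g_iq$ and
takes $g_i$ to $g_ih$, which also tends to $a$. Since $R$ is infinite, for
any neighborhoods $U$ of $a$ and $V$ of $c$ there are infinitely many
conjugates $k$ of elements of $R$ such that $kU\cap U\ne\emptyset$ and
$kV\cap V\ne\emptyset$.

So there is a wandering net $(k_j)$ of such conjugates, and there are
points $a_j,c_j$, with $a_j,k_ja_j\to a$ and $c_j,k_jc_j\to c$. Pass to a
subnet with $k_j\to\alpha$ and $k_j^{-1}\to\rho$. By (C) both $a$ and $c$
lie in $\{\alpha,\rho\}$, so $\alpha\ne\rho$. Take disjoint closed
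neighborhoods $A$ of $\alpha$ and $B$ of $\rho$. By (C) again, some
$k=k_j$ satisfies $\{k\}\cup kA\subset A$ and
$\{k^{-1}\}\cup k^{-1}B\subset B$. Then $k^n\in A$ and $k^{-n}\in B$ for
all $n\ge1$. Thus $\langle k\rangle$ is infinite and has two limit points.
This is impossible in a conjugate of $R$.
\end{proof}

\subsection{Expansive pseudometrics}
A continuous pseudometric $d$ on a compactification $W$ is
\emph{expansive} if for any $x\ne y$ there is $g\in G$ with $d(gx,gy)>3$.
Since $\{d\ge1\}$ is a compact set of distinct pairs, there is then a
finite set $F\subset G$ such that
\begin{equation}\label{F}
d(x,y)\ge1\quad\Longrightarrow\quad d(fx,fy)>3\ \text{ for some } f\in F.
\end{equation}

\begin{lem}\label{metric}
If $G$ acts $2$-cocompactly on $\partial W$, then $W$ has an expansive
pseudometric.
\end{lem}

\begin{proof}
Let a compact set $K$ meet every orbit in $\Theta^2\partial W$. The set
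$K'=K\cup(\{1\}\times(W\setminus\{1\}))$ is compact, and every pair of
distinct points of $W$, suitably ordered, has a translate in $K'$. By
Urysohn's lemma there are finitely many continuous functions $\varphi_j$
such that $d(x,y)=\max_j|\varphi_j(x)-\varphi_j(y)|$ exceeds $3$ on $K'$.
\end{proof}

\section{Expansion and relative generation}\label{secexp}

\subsection{The statement of the result}
In this section $W$ is a convergence compactification of $G$ with a
$2$-cocompact action on $\partial W$. The boundary is allowed to have one
or two points. We fix an expansive pseudometric $d$ and a set $F$ as in
\eqref{F}.

\begin{prop}\label{gen}\leavevmode
\begin{itemize}
\item[a)] For each non-conical $p\in\partial W$ there is a finite set
$A_p\subset G$ such that every $x\ne p$ satisfies $d(tp,tx)>3$ for some
$t\in A_p\St p$. In particular, every $\St p$-orbit in $W\setminus\{p\}$
meets the compact set
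$\bigcup_{f\in A_p}\{y: d(fp,fy)\ge3\}\subset W\setminus\{p\}$.
\item[b)] $G$ is generated by a finite set and the stabilizers of finitely
many parabolic points.
\end{itemize}
\end{prop}

\subsection{Expanding elements}
Put $B(x)=\{y\in W:d(x,y)<1\}$.

\begin{dfn}
An element $t\in G$ \emph{expands at} $x\in W$ if
$t^{-1}B(tx)\subsetneq B(x)$. The passage from $x$ to $tx$ is then called
a \emph{move}.
\end{dfn}

If $t_1,t_2,\dots$ perform successive moves starting at $x$, and
$g_n=t_n\cdots t_1$, then
\begin{equation}\label{chain}
B(x)\supsetneq g_1^{-1}B(g_1x)\supsetneq g_2^{-1}B(g_2x)\supsetneq\cdots .
\end{equation}

\begin{lem}\label{stop}
Every sequence of moves starting at a non-conical point is finite.
\end{lem}

\begin{proof}
Suppose that the chain \eqref{chain} is infinite. Then the $g_n$ are
distinct, and there are two distinct points lying outside
$g_n^{-1}B(g_nx)$ for all $n\ge2$. Along a subnet, $g_n\to a\in\partial W$
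and $g_n^{-1}\to r$. One of the two points, say $y$, differs from $r$, so
$g_ny\to a$ by (C). Also $g_nx\to a$ by (N). This contradicts
$d(g_nx,g_ny)\ge1$.
\end{proof}

\begin{lem}\label{local}
Every $p\in\partial W$ has an open neighborhood $N_p$ with the following
property.
\begin{itemize}
\item[i)] If $p$ is conical, a single element $t_p$ expands at all points
of $N_p$.
\item[ii)] If $p$ is non-conical, $x\in N_p$ and $d(tp,tx)>3$, then $t$
expands at $x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U=\{x:d(p,x)<1/2\}$. Since $p$ is not isolated, $U$ contains a point
$y\ne p$. The set $D=(W\setminus U)\cup\{y\}$ is compact and misses $p$.
An element $t$ expands at $x$ whenever
\begin{equation}\label{test}
x\in U\quad\text{and}\quad d(tx,tD)>1,
\end{equation}
because then $t^{-1}B(tx)\subset U\setminus\{y\}\subsetneq U\subset B(x)$.

i) Let $t_i\to a\in\partial W$ and $t_ip\to c\ne a$. After multiplying the
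net on the left by a fixed element, we have $d(a,c)>3$. Since
$t_i^{-1}\to p$, the sets $t_iD$ converge to $a$. So \eqref{test} holds
for $x=p$ and some $t=t_i$. For this $t$ it is an open condition on $x$.

ii) If there is no such neighborhood, there are nets $x_i\to p$ and $t_i$
such that $d(t_ip,t_ix_i)>3$ and $t_i$ does not expand at $x_i$. The net
$(t_i)$ is wandering, because $d(tp,tx_i)\to0$ for each fixed $t$. Pass to
a subnet with $t_i\to a$, $t_i^{-1}\to r$ and $t_ix_i\to c$. By (N) we have
$t_ip\to a$, so $d(a,c)\ge3$. Now (C) forces $r=p$. Hence the sets $t_iD$
converge to $a$, and $(t_i,x_i)$ satisfies \eqref{test} for large $i$, a
contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{gen}}
a) Let $M$ be the set of points of $W$ at which no element expands. By
Lemma~\ref{local} and expansivity, $M\cap N_z\subset\{z\}$ for every
$z\in\partial W$. The points of $G$ are isolated. So $M$ has no
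accumulation point, and it is finite. Consequently
$\{g:gp\in M\}=A\St p$ for some finite set $A$.

Given $x\ne p$, choose $g$ with $d(gp,gx)>3$. Starting at $gp$, make moves
for as long as possible. By Lemma~\ref{stop} we arrive at a point
$g'p\in M$, where $g'$ is $g$ multiplied on the left by the elements used.
By \eqref{chain} we have $g'^{-1}B(g'p)\subset g^{-1}B(gp)$, and the latter
set misses $x$. Thus $d(g'p,g'x)\ge1$. By \eqref{F} we can take $A_p=FA$.

b) Cover $\partial W$ by finitely many neighborhoods
$N_{p_1},\dots,N_{p_n}$. The complement $S_0$ of their union is a compact
subset of $G$, hence finite. Let $H$ be the subgroup generated by $S_0$,
by the elements $t_{p_j}$ for the conical $p_j$, and by the sets
$A_{p_j}\cup\St p_j$ for the non-conical $p_j$.

By Lemma~\ref{local} and a), at every point of $G\setminus S_0$ some
element of $H$ expands. Elements of $G$ are non-conical. So by
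Lemma~\ref{stop} every $g\in G$ is carried into $S_0\subset H$ by finitely
many elements of $H$. Hence $H=G$. Those groups $\St p_j$ that are finite
can be added to the finite set of generators. The remaining non-conical
points $p_j$ are parabolic by Lemma~\ref{parab}. \qed

\section{A criterion for the convergence property}\label{seccrit}

Here the convergence property is the conclusion and is not assumed.

\begin{prop}\label{crit}
Let $W$ be a compactification of $G$ with an expansive pseudometric $d$.
Suppose that there are a generating set $S$ of $G$ and a finite set
$E\subset G$ such that, for all $g\in G$ and $s\in S$,
\begin{equation}\label{E}
d(g,gs)\ge1\quad\Longrightarrow\quad g\in E\ \text{ or }\ gs\in E .
\end{equation}
Then $W$ is a convergence compactification.
\end{prop}

\begin{proof}
If (C) fails, there are nets with $g_i\to a\in\partial W$,
$g_i^{-1}\to r$, $x_i\to x\ne r$ and $g_ix_i\to y\ne a$. Choose $u,v\in G$
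with $d(ur,ux)>3$ and $d(va,vy)>3$. For large $i$, the inequalities
\begin{equation}\label{bad}
d(ug^{-1},uk)>1,\qquad d(vg,vgk)>1
\end{equation}
hold with $g=g_i$ and $k=x_i$. They are open conditions on $k$, and $G$ is
dense. So \eqref{bad} holds for a sequence of pairs $(g,k)\in G^2$ whose
first entries are distinct.

Take $F$ as in \eqref{F}. Choose $s_1,s_2,\ldots\in S$ generating a
subgroup $H$ that contains $u$, $v$, $E$, $F$ and the entries of all these
pairs. In the Cayley graph of $H$ give each edge $\{h,hs_j\}$ the length
$j$. Let $|h|$ be the distance from $1$ to $h$. Distances are
left-invariant integers, any two vertices are joined by a geodesic, and
balls are finite.

\begin{lem}\label{vis}
There is a constant $c$ such that all $x,y\in H$ with $d(x,y)\ge1$ satisfy
$|x|+|y|\le|x^{-1}y|+2c$.
\end{lem}

\noindent\emph{Proof of the lemma.}
Choose $\lambda\ge1$ with $|f|\le\lambda$ for all $f\in E\cup F$, and put
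$\theta=2^{-1/\lambda}$. For an edge $e$, let $|e|$ be the smaller value
of $|\cdot|$ at its ends. Define the weight of a finite edge path $\gamma$
by $w(\gamma)=\sum_{e\in\gamma}\theta^{|e|}$. Then
$w(f\gamma)\le2w(\gamma)$ for $f\in F$. Call a path \emph{wide} if its
ends are at $d$-distance at least $1$.

We claim that every wide path $\gamma$ has $w(\gamma)\ge1/4$, and we argue
by induction on the number of edges. Choose $f\in F$ such that the ends of
$f\gamma$ are at $d$-distance greater than $3$. Write
$f\gamma=\gamma_1e\gamma_2$, where $e$ is the first edge at which the
accumulated weight exceeds $w(f\gamma)/2$. Then
$w(\gamma_j)\le w(f\gamma)/2\le w(\gamma)$ for $j=1,2$. One of the three
pieces is wide. If it is $\gamma_1$ or $\gamma_2$, the induction
hypothesis applies. If it is $e$, then $|e|\le\lambda$ by \eqref{E}, so
$w(\gamma)\ge w(f\gamma)/2\ge\theta^\lambda/2=1/4$. This proves the claim.

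Now let $\gamma$ be a geodesic from $x$ to $y$. Let $o$ be a vertex of
$\gamma$ nearest to $1$, and put $m=|o|$. On each side of $o$, number the
edges $0,1,2,\dots$ going away from $o$. An edge $e$ with number $j$
satisfies $|e|\ge\max(m,j-m)\ge(m+j)/3$. Therefore
\[
\frac14\le w(\gamma)\le\frac{2\theta^{m/3}}{1-\theta^{1/3}} .
\]
This bounds $m$ by a constant $c$. As $o$ lies on a geodesic from $x$ to
$y$, we have $|x|+|y|\le|x^{-1}y|+2m$. The lemma is proved.

\medskip
\noindent\emph{End of the proof of Proposition \ref{crit}.}
Applying the lemma to the two inequalities \eqref{bad}, we obtain
\[
|g|+|k|\le|gk|+2c+2|u|,\qquad |g|+|gk|\le|k|+2c+2|v| .
\]
Their sum gives $|g|\le2c+|u|+|v|$. Since balls are finite, this cannot
hold for infinitely many $g$.
\end{proof}

\section{Pullback space for $32$-actions}\label{secpull}

We now prove Theorem~I. Let $\ti X$ and $\ti Y$ be the compactifications
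given by Lemma~\ref{sum}.

\subsection{Proof of the implication $1)\Rightarrow2)$}
Let $\pi:Z\to X$ and $\sigma:Z\to Y$ be a pullback. Both maps are onto by
(F2). So a net $(g_i)$ that collapses on $Z$, with attractor $\alpha$ and
repeller $\rho$, collapses on $X$ and on $Y$ as well. In $\ti X$ we have
$g_i\to\pi\alpha$ and $g_i^{-1}\to\pi\rho$, and similarly in $\ti Y$.

Let $P=\St p\in\cP$ and $L=\La_YP$. Each $y\in L$ is the limit of a net in
$P$, which we may take to collapse on $Z$. Its attractor is mapped to $y$
by $\sigma$ and to $p$ by $\pi$. Thus $L\subset\sigma(\pi^{-1}p)$.

Suppose that $(gL)^2$ meets a compact set $K\subset\Theta^2Y$ for
infinitely many cosets $gP$. By Lemma~\ref{parab} and
Proposition~\ref{gen}.a, these cosets have representatives whose inverses
lie in one compact subset of $\ti X\setminus\{p\}$. Take a net $(g_i)$ of
these representatives that collapses on $Z$, with attractor $\alpha$ and
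repeller $\rho$. Then $\pi\rho=\lim g_i^{-1}\ne p$. So $g_i$ tends to
$\alpha$ uniformly on the compact set $\pi^{-1}p$, and the sets $g_iL$
converge to the point $\sigma\alpha$. Hence $(g_iL)^2$ eventually misses
$K$, a contradiction. \qed

\subsection{Proof of the implication $2)\Rightarrow3)$}
This is the elementary half of \cite[Theorem III]{GePo2}. Let a compact
set $K$ meet every $G$-orbit in $\Theta^2Y$. Put $L=\La_YP$, and let
$g_1P,\dots,g_nP$ be the cosets for which $(gL)^2$ meets $K$. Every pair in
$\Theta^2L$ is carried into $K$ by an element of one of these cosets. So
the compact set $L^2\cap\bigcup_jg_j^{-1}K$ meets every $P$-orbit in
$\Theta^2L$. \qed

\subsection{Proof of the implication $3)\Rightarrow4)$}
By Proposition~\ref{gen}.b applied to $\ti X$, the group $G$ is generated
by a finite set and finitely many $P\in\cP$. For each of them, the closure
of $P$ in $\ti Y$ is a convergence compactification of $P$, and by 3) the
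action on its boundary $\La_YP$ is $2$-cocompact. So, by the same
proposition, $P$ is generated by a finite set and finitely many subgroups
that are parabolic on $Y$. Being infinite subgroups of $P$, they are
parabolic on $X$ too. \qed

\subsection{Proof of the implication $4)\Rightarrow1)$}\label{constr}
Let $W$ be the closure of the diagonal copy of $G$ in $\ti X\times\ti Y$.
It is a compactification of $G$, and $Z=\partial W$ is a subset of
$X\times Y$ that projects onto both factors. Lemma~\ref{metric} gives
expansive pseudometrics on $\ti X$ and $\ti Y$. Their maximum $d$ is an
expansive pseudometric on $W$.

Let $S=S_0\cup R_1\cup\dots\cup R_n$ generate $G$, where $S_0$ is finite
and each subgroup $R_j$ is parabolic for both actions. Suppose that no
finite set $E$ satisfies \eqref{E}. Then there are wandering nets $(g_i)$
and $(g_is_i)$ with $s_i\in S$ and $d(g_i,g_is_i)\ge1$. Passing to a
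subnet, we may assume that both nets converge in $W$, and that $s_i$ is
either constant or stays in one subgroup $R_j$.

In the first case the two nets have the same limit in $\ti X$, by (N). In
the second case let $p\in X$ be the limit point of $R_j$. It is fixed by
$s_i$, and it is non-conical by Lemma~\ref{parab}. So in $\ti X$ we again
have
\[
\lim g_i=\lim g_ip=\lim g_is_ip=\lim g_is_i .
\]
The same holds in $\ti Y$. This contradicts $d(g_i,g_is_i)\ge1$.

By Proposition~\ref{crit}, $W$ is a convergence compactification. Hence
every wandering net has a subnet that collapses on $Z$. By (F1), the space
$Z$ with its two projections is a pullback. \qed

\subsection{End of the proof of Theorem I}
It remains to describe the action on the space $Z$ just constructed. The
attractors of collapsing nets are their limits in $W$, so $Z=\La_ZG$. The
compact set $Z^2\cap\{d\ge3\}$ meets every orbit in $\Theta^2Z$. Thus we
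have a $32$-action.

The stabilizer of $z=(p,q)\in Z$ is $\St p\cap\St q$. If $z$ is parabolic,
this subgroup has limit sets $\{p\}$ in $X$ and $\{q\}$ in $Y$. By
Lemma~\ref{parab} both $p$ and $q$ are parabolic, so $\St z\in\cR$.
Conversely, let $P=\St p\in\cP$ and $Q=\St q\in\cQ$ have infinite
intersection. The only accumulation point of $P\cap Q$ in $W$ is $(p,q)$.
So $(p,q)$ is a parabolic point of $Z$ with stabilizer $P\cap Q$. The
theorem is proved. \qed

\section{Corollaries}\label{seccor}

We finish by recovering some known consequences.

\begin{cor}\label{cors}
Let $G$, $X$, $Y$, $\cP$, $\cQ$ be as in Theorem~I.
\begin{itemize}
\item[a)] If $G$ is finitely generated, then a pullback exists and every
$P\in\cP$ is dynamically quasiconvex on $Y$.
\item[b)] If $G$ is not finitely generated and all the intersections
$P\cap Q$ are finite, then there is no pullback.
\item[c)] If each $P\in\cP$ lies in some $Q\in\cQ$, then there is an
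equivariant continuous map $X\to Y$.
\item[d)] If $\cP=\cQ$, then $X$ and $Y$ are equivariantly homeomorphic.
\end{itemize}
\end{cor}

\begin{proof}
a) Condition 4) holds trivially.

b) By Lemma~\ref{parab}, a subgroup that is parabolic for both actions is
an infinite subgroup of some $P\cap Q$. There are no such subgroups, so 4)
fails.

c) Each $\La_YP$ is a point, so 3) holds. Let $W$ and $Z$ be as in
Section~\ref{constr}. It suffices to show that the projection $Z\to X$ is
injective, since it is then a homeomorphism. Let $z\in Z$ lie over
$p\in X$.

If $p$ is conical, fix a net with $t_i\to a\in X$ and $t_ip\to c\ne a$ in
$\ti X$, and such that $t_i\to\alpha$ and $t_i^{-1}\to\rho$ in $W$. Then
$t_iz$ does not tend to $\alpha$, so $z=\rho$ by (C).

If $p$ is non-conical, take $g_i\in G$ tending to $z$. By
Proposition~\ref{gen}.a we can write $g_i=h_ik_i$, with $h_i\in P=\St p$
and $k_i$ in a compact subset of $\ti X\setminus\{p\}$. Since $g_i\to p$ in
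$\ti X$, the net $(h_i)$ is wandering. So $P\in\cP$, and $\La_YP$ is a
point $q$. Thus $h_i^{\pm1}\to(p,q)$ in $W$, and (C) gives $z=(p,q)$.

In both cases $p$ determines $z$.

d) By the proof of c), both projections of $Z$ are homeomorphisms.
\end{proof}

\begin{rems}
Statement a) is in \cite{Ge2,GePo2}. For finitely generated $G$, the fact
that $\cR$ is a relatively hyperbolic structure was also obtained in
\cite{MOY2}. Statement b) is the obstruction that occurs in the
counterexample of \cite{GePo2}. Statements c) and d) appear in
\cite{GePo2}, and c) was proved earlier for countable groups and
metrisable spaces in \cite{MOY1}.
\end{rems}

\end{document}
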